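\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\Pf}{\mathcal{P}}
\newcommand{\Ph}{\hat{\mathcal{P}}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{A short proof of Harangi's theorem\\
on triangles and squares in regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harangi showed that the pairs of triangle and square densities of
$r$-regular unimodular random graphs form an explicit polygon,
and that finite $r$-regular graphs realize exactly its rational points.
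We give a short, self-contained proof.
It needs neither Bollob\'as's theorem on clique counts
nor the existence of regular hypergraphs of large girth.
\end{abstract}

\section{Introduction}

Fix an integer $r \geq 3$. All graphs in this paper are simple,
and a \emph{square} is a $4$-cycle, not necessarily induced.
Write $c_k(G,v)$ for the number of $k$-cycles of $G$ through the vertex $v$.
A random rooted $r$-regular graph $(G,o)$ has \emph{$k$-cycle density}
$$ d_k = \frac{1}{k} \, \E c_k(G,o) . $$
A finite graph, connected or not, is always rooted at a uniform random vertex,
so its $d_k$ is the number of $k$-cycles per vertex.

Finite graphs and their Benjamini--Schramm limits are \emph{unimodular}
(see Section~\ref{sec:uni}). Aldous and Lyons \cite{AL} asked whether all
unimodular random graphs are such limits. Bowen, Chapman, Lubotzky and Vidick
\cite{BCLV, BCV} have since refuted the Aldous--Lyons conjecture, but one can
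still compare the two classes through a few chosen statistics;
see the open problems in \cite{LTV}. The first case of interest is the following.

\begin{question}[Ab\'ert, see \cite{H}]
Let $\Pf^r$ and $\Ph^r$ be the sets of pairs $(d_3,d_4)$ attained by
finite $r$-regular graphs and by $r$-regular unimodular random graphs, respectively.
Is $\Pf^r$ dense in $\Ph^r$?
\end{question}

Harangi answered this by determining both sets.
For $1 \leq l \leq r$ let $r = r_1 + \cdots + r_l$ be the \emph{balanced} partition
of $r$ into $l$ parts, in which any two parts differ by at most one. Put
$$ P_l = \left( \frac13 \sum_{i=1}^l \binom{r_i}{2} ,\
\frac34 \sum_{i=1}^l \binom{r_i}{3} \right) , \qquad
P_0 = \left( 0 ,\ \frac{r(r-1)^2}{8} \right) , $$
and let $\Q^r = \conv \{ P_0, P_1, \ldots, P_r \}$.

\begin{theorem}[Harangi \cite{H}] \label{thm:main}
For every $r \geq 3$,
$$ \Pf^r = \Q^r \cap \IQ^2 \qquad \text{and} \qquad \Ph^r = \Q^r . $$
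In particular, $\Pf^r$ is dense in $\Ph^r$.
\end{theorem}

The only earlier proof we know is the one in \cite{H}.
We keep one of its main ideas: a square with exactly one chord is charged to
the two ends of that chord, which turns the lower bound on $d_4$ into a
question about a single neighborhood.
We replace the three substantial steps of that proof.

\begin{itemize}
\item \emph{The extreme graphs} are obtained in \cite{H} from hypergraphs of large
girth, built by a double induction in the manner of Erd\H os and Sachs.
We write them down explicitly (Lemma~\ref{lem:constr}).
The device is a standard one, a voltage lift \cite{G}, applied to a product of
complete graphs with a twist modeled on the Heisenberg group.

\item \emph{The upper boundary} is obtained in \cite{H} by optimizing first over
bipartite graphs and then over degree sequences.
We get it by counting walks of length three (Lemma~\ref{lem:upper}).

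\item \emph{The lower boundary} is obtained in \cite{H} by lowering a certain weight
from $2$ to $3/2$, passing to the complement of the neighborhood, and quoting
a theorem of Bollob\'as \cite{B}. We prove the required inequality directly
(Lemma~\ref{lem:lower}). The method, Zykov's symmetrization \cite{Z} followed by
balancing the parts, is the one behind Bollob\'as's theorem; see also
Schelp and Thomason \cite{ST}, who apply it to counts of induced subgraphs.
Our observation is that the original weight $2$ makes the problem easier:
symmetrization then gives a \emph{strict} gain, so there are no ties to resolve,
and a single step shows that every minimizer is a disjoint union of cliques.
\end{itemize}

Beyond elementary convexity in the plane, no outside result is used.

\section{Finite graphs} \label{sec:finite}

\subsection{Notation and preliminaries}

For a finite graph $H$ let $e(H)$ be its number of edges.
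Give a set of three vertices weight $3$ if it spans three edges, weight $2$ if it
spans exactly two, and weight $0$ otherwise. Let $w(H)$ be the sum of these weights, and put
$$ p(H) = \big( e(H)/3 ,\ w(H)/4 \big) . $$
If $H$ is a disjoint union of $l$ cliques whose sizes form
the balanced partition of $r$, then $p(H) = P_l$.

Now let $v$ be a vertex of an $r$-regular graph $G$, finite or infinite,
and let $G^v$ be the graph induced on the $r$ neighbors of $v$.
Then $c_3(G,v) = e(G^v)$.
Call a square with exactly one chord a \emph{diamond}.
Among the diamonds through $v$, let $s(v)$ count those whose chord contains $v$,
and let $s'(v)$ count the others.
The former correspond bijectively to the triples of weight $2$ in $G^v$.
Each triple of weight $3$ forms a $K_4$ with $v$,
and so carries three squares through $v$, each with two chords.
Hence $v$ lies on $w(G^v) - 2s(v)$ squares with two chords
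and on $s(v) + s'(v)$ diamonds, which gives
\begin{equation} \label{eq:local}
c_4(G,v) \geq w(G^v) + s'(v) - s(v) .
\end{equation}

\subsection{The extreme graphs}

The point $P_0$ is the density pair of $K_{r,r}$, which has $2r$ vertices,
no triangles and $\binom{r}{2}^2$ squares.
The other points come from the next lemma.

\begin{lemma} \label{lem:constr}
For $1 \leq l \leq r$ there is a finite $r$-regular graph with $(d_3,d_4) = P_l$.
\end{lemma}

\begin{proof}
Let $r_1 + \cdots + r_l$ be the balanced partition of $r$.
The vertices are the tuples $(x_1, \ldots, x_l, z)$ with
$x_i \in \{0, 1, \ldots, r_i\}$ and $z \in \IZ / r^2 \IZ$.
Write $\sigma_i = x_1 + \cdots + x_{i-1}$.
An \emph{$i$-step} adds a nonzero integer $a$ to $x_i$, keeping it in its range,
and adds $a \sigma_i$ to $z$. Two vertices are adjacent if a step leads from one to the other.
As $\sigma_i$ does not involve $x_i$, the reverse of an $i$-step is an $i$-step,
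and two successive $i$-steps either cancel or combine into one.
So the $i$-steps divide the vertex set into cliques of size $r_i + 1$.
The $l$ cliques through a vertex are otherwise disjoint, so the graph is $r$-regular.

Suppose that some triangle or square lies in none of these cliques.
It uses steps of at least two types, and it uses each type at least twice,
because every coordinate returns to its initial value.
So it consists of two $i$-steps and two $j$-steps, where $i < j$.
The two $i$-steps are not consecutive, since they would cancel.
Thus, from a suitable starting vertex, the cycle changes $x_i, x_j, x_i, x_j$
in turn by $a, b, -a, -b$. With $\sigma_i$ and $\sigma_j$ evaluated at that vertex,
the total change in $z$ is
$$ a \sigma_i + b (\sigma_j + a) - a \sigma_i - b \sigma_j = ab . $$
But $0 < |ab| \leq r_i r_j < r^2$, so the cycle does not close up, a contradiction.

Every vertex therefore lies on exactly $\sum_i \binom{r_i}{2}$ triangles
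and $3 \sum_i \binom{r_i}{3}$ squares.
\end{proof}

\subsection{The main theorem for finite graphs}

We need one lemma for the upper boundary of $\Q^r$ and one for the lower boundary.

\begin{lemma} \label{lem:upper}
Every vertex $v$ of an $r$-regular graph $G$ satisfies
$$ c_3(G,v) + c_4(G,v) \leq r(r-1)^2 / 2 . $$
\end{lemma}

\begin{proof}
Starting at $v$, take three steps along a triangle or a square, in either direction.
The resulting walk is non-backtracking, and it determines both the cycle and the direction.
There are $r(r-1)^2$ non-backtracking walks of length three from $v$.
\end{proof}

\begin{lemma} \label{lem:lower}
Let $L(x,y) = \alpha x + \beta y$ with $\beta > 0$.
Every graph $H$ on $r$ vertices satisfies
$$ L(p(H)) \geq \min_{1 \leq l \leq r} L(P_l) . $$
\end{lemma}

\begin{proof}
Up to a positive factor, $L(p(H))$ equals $F(H) = w(H) - t \, e(H)$ for a real constant $t$.
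Among the $r$-vertex graphs minimizing $F$, choose $H$ with the fewest components.
It suffices to show that these components are cliques whose sizes differ by at most one.

Let $uv$ be an edge of $H$, and let $m$ be the number of other vertices
adjacent to exactly one of $u$ and $v$.
Form $H_u$ by turning $v$ into a copy of $u$: keep the edge $uv$, and replace the
other neighbors of $v$ by the other neighbors of $u$. Form $H_v$ symmetrically.
We claim that
\begin{equation} \label{eq:sym}
F(H_u) + F(H_v) = 2F(H) - m .
\end{equation}
The edge $uv$, and the edges and triples avoiding both $u$ and $v$,
contribute equally in all three graphs.
If those containing $u$ but not $v$ contribute $A$ to $F(H)$, and those
containing $v$ but not $u$ contribute $B$, then the sum $A + B$
becomes $2A$ in $H_u$ and $2B$ in $H_v$.
Finally, a triple $\{u,v,z\}$ changes only if $z$ is one of the $m$ vertices above.
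It then has weight $2$ in $H$, weight $3$ in one of $H_u, H_v$, and weight $0$ in the other.
Since $3 + 0 = 2 \cdot 2 - 1$, this proves \eqref{eq:sym}.
Minimality now forces $m = 0$ for every edge, so all components of $H$ are cliques.

Take two components, of sizes $a \geq b$, and put $n = a + b$.
Splitting $K_n$ into $K_a$ and $K_b$ removes $ab$ edges and $ab(n-2)/2$ triangles, so
$$ F(K_a) + F(K_b) = F(K_n) - \kappa \, ab , \qquad
\text{where } \kappa = \tfrac32 (n-2) - t . $$
Note that $F$ is additive over components.
By the choice of $H$, merging the two cliques strictly increases $F$, so $\kappa > 0$.
If $a \geq b + 2$, then replacing the sizes by $a-1$ and $b+1$ would
increase their product and so decrease $F$. Hence $a \leq b + 1$.
\end{proof}

We combine the two lemmas in a form that also serves in the next section.

\begin{proposition} \label{prop:inside}
If a random rooted $r$-regular graph $(G,o)$ satisfies $\E s(o) = \E s'(o)$,
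then its density pair $P = (d_3, d_4)$ lies in $\Q^r$.
\end{proposition}

\begin{proof}
A point outside a convex polygon is strictly separated from it by a line.
So it is enough to show that $L(P) \geq \min_{0 \leq l \leq r} L(P_l)$
for every $L(x,y) = \alpha x + \beta y$.

Suppose that $\beta > 0$. We have $3 d_3 = \E e(G^o)$, while
\eqref{eq:local} and the hypothesis give $4 d_4 \geq \E w(G^o)$.
Thus $L(P) \geq \E L(p(G^o))$, and Lemma~\ref{lem:lower} applies.

Suppose that $\beta \leq 0$. Both $P_0$ and $P_1$ are on the line $3x + 4y = r(r-1)^2/2$,
and $P$ is on or below it by Lemma~\ref{lem:upper}.
Since $0 \leq 3 d_3 \leq \binom{r}{2}$, the segment $P_0 P_1$ contains
a point $P'$ with first coordinate $d_3$. Then
$L(P) \geq L(P') \geq \min \{ L(P_0), L(P_1) \}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for finite graphs]
In a finite graph, $\sum_v s(v)$ and $\sum_v s'(v)$ both equal twice the number of diamonds.
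The densities are rational, so Proposition~\ref{prop:inside} gives
$\Pf^r \subset \Q^r \cap \IQ^2$.

Conversely, write a rational point of $\Q^r$ as a convex combination $\sum q_l P_l$
of affinely independent points among $P_0, \ldots, P_r$.
The $q_l$ form the unique solution of a rational linear system, so they are rational.
Let $C_l$ be a finite $r$-regular graph with density pair $P_l$, namely $K_{r,r}$ or
the graph of Lemma~\ref{lem:constr}.
For a sufficiently divisible positive integer $N$, take $N q_l / |V(C_l)|$ disjoint copies
of each $C_l$. Their union has density pair $\sum q_l P_l$.
\end{proof}

\begin{remark}
Not every $P_l$ is a vertex of $\Q^r$. The vertex count $\lceil r/2 \rceil + 2$
stated in the arXiv version of \cite{H} can be too large: for $r = 12$ it includes
$P_5 = (3, 3/2)$, which is the midpoint of $P_4 = (4,3)$ and $P_6 = (2,0)$.
This affects neither the polygon nor the theorem.
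\end{remark}

\section{Unimodular random graphs} \label{sec:uni}

A random connected rooted graph $(G,o)$ is \emph{unimodular} \cite{AL} if
\begin{equation} \label{eq:mtp}
\E \sum_{v \in V(G)} f(G,o,v) = \E \sum_{v \in V(G)} f(G,v,o)
\end{equation}
for every nonnegative Borel function $f$ on isomorphism classes of doubly rooted graphs.
The component of a uniform root in a finite graph satisfies \eqref{eq:mtp},
as one sees by exchanging the order of summation.

\begin{proof}[Proof of Theorem~\ref{thm:main} for unimodular random graphs]
Let $f(G,u,v)$ count the diamonds through $u$ and $v$ whose chord contains $v$ but not $u$.
The two sides of \eqref{eq:mtp} are then $2 \, \E s'(o)$ and $2 \, \E s(o)$.
Proposition~\ref{prop:inside} gives $\Ph^r \subset \Q^r$.

Conversely, given a convex combination $\sum q_l P_l$, choose the graph $C_l$ with
probability $q_l$ and take the component of a uniform root.
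Both \eqref{eq:mtp} and the densities are linear in the distribution,
so this random graph is unimodular and has density pair $\sum q_l P_l$.
Hence $\Ph^r = \Q^r$. The combinations with rational coefficients
are dense in $\Q^r$ and belong to $\Pf^r$, which proves the last assertion of the theorem.
\end{proof}

The spectral form of the theorem follows as in \cite{H}.
The $k$-th moment $m_k$ of the expected spectral measure of simple random walk
is $r^{-k}$ times the expected number of closed walks of length $k$ at the root.
There are $2c_3(G,o)$ such walks for $k = 3$, and $2c_4(G,o) + 2r^2 - r$ for $k = 4$.
So the pairs $(m_3, m_4)$ of $r$-regular unimodular random graphs
form the image of $\Q^r$ under the map
$$ (x,y) \mapsto \left( \frac{6x}{r^3} ,\ \frac{8y + 2r^2 - r}{r^4} \right) , $$
and finite graphs attain exactly the rational points of this image.

\end{document}
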